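\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Exact Maximin Share with Subjective Divisibility:\\
The 2/3 Barrier Affects Only Constantly Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under subjective divisibility, agents disagree both on the values of goods and on which goods can be split. For every number $n\ge2$ of agents, it is impossible to guarantee more than $\frac23$ of the maximin share (MMS). This separates the model from that of indivisible goods, where the optimal ratio tends to $1$. Recent work raised the guarantee from $\frac12$ to $\frac59$ and then to $\frac35$.

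We show that the barrier affects only a constant number of agents. Every instance has an allocation in which all but $\mathrm{poly}(1/\eps)$ agents receive $1-\eps$ of their MMS and nobody receives less than $\frac12-\eps$ of it. Alternatively, every agent can receive $1-\eps$ of her $1$-out-of-$(n+\mathrm{poly}(1/\eps))$ share. The polynomials do not depend on the numbers of agents and goods. Consequently, a $(1-\eps)$-MMS allocation exists whenever each agent regards $\mathrm{poly}(1/\eps)$ shares' worth of goods as divisible, even if the agents disagree on which goods these are. For fixed $\eps$, the allocations can be found in expected polynomial time.

These results are optimal up to the degree of the polynomial: $\Omega(1/\eps)$ exceptions or extra bundles are necessary. For $\eps=0$, exactly $2n-1$ bundles are needed.
\end{abstract}

\section{Introduction}

A basic goal of fair division is to guarantee each of $n$ agents a share that depends only on her own preferences. For indivisible goods the standard benchmark is the \emph{maximin share} (MMS)~\cite{Budish}, the value of the worst bundle in the agent's best partition into $n$ bundles. Exact MMS allocations need not exist~\cite{KPW}, but a $\frac79$ fraction can be guaranteed~\cite{HZ}. It was recently proved that the optimal ratio tends to $1$ as $n$ grows~\cite{FGlarge}; see also~\cite{Lin}.

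Resources often include both divisible and indivisible goods~\cite{mixed,mixedMMS}, and the agents need not agree on which are which. Half a plot of land is useful to a farmer but may be worthless to a builder. Bei, Liu and Lu~\cite{BLL} formalized this as \emph{subjective divisibility}. They proved that $\frac12$ of the MMS can always be guaranteed and that more than $\frac23$ cannot. Bei, Ding, Li and Wang~\cite{BDLW} improved the guarantee to $\frac59$, and obtained $\frac23$ for unary valuations and for up to four agents. Feige~\cite{Feige} then obtained $\frac35$.

The upper bound of $\frac23$ holds for every $n\ge2$, so the large-market theorem for indivisible goods is false in this model. However, a worst-case ratio describes only the worst-off agent. It does not say whether disagreement about divisibility costs most agents a constant fraction of their shares, or only a few. We answer this question: the loss can be confined to a number of agents that does not depend on $n$.

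\subsection{Contribution Overview}

Below, $c$ is an absolute constant and $0<\eps\le\frac12$. Valuations are additive, and the agents' views on divisibility are arbitrary.

\begin{theorem}\label{thm:most}
Every instance has an allocation in which all but at most $\eps^{-c}$ agents receive at least $(1-\eps)\MMS_i$, and every agent receives at least $(\frac12-\eps)\MMS_i$.
\end{theorem}

The exceptions disappear if the benchmark uses a constant number of extra bundles. Let $\MMS_i^d$ denote the maximin share with $d$ bundles.

\begin{theorem}\label{thm:extra}
For every integer $k\ge\eps^{-c}$, every instance has an allocation in which every agent receives at least $(1-\eps)\MMS_i^{n+k}$.
\end{theorem}

Equivalently, \emph{any} prescribed $n-k$ of the agents can simultaneously receive $1-\eps$ of their MMS. It also follows that a hard instance must contain an agent who sees very little as divisible.

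\begin{corollary}\label{cor:sand}
If every agent values her own set of divisible goods at $\eps^{-c}\,\MMS_i$ or more, then a $(1-\eps)$-MMS allocation exists.
\end{corollary}

The goods are worth at least $n\cdot\MMS_i$ in total, so this condition asks for a vanishing fraction of the value to be divisible.

Theorem~\ref{thm:lower} shows that $\Omega(1/\eps)$ exceptions, or extra bundles, are necessary even for unary valuations. Both quantities are therefore $(1/\eps)^{\Theta(1)}$. It also shows that $\eps$ cannot be removed. Exact shares require $2n-1$ bundles, whereas $n+O(\log^2n)$ suffice for indivisible goods~\cite{FGred}. We do not optimize $c$, and we do not improve the ratio $\frac35$ for the worst-off agent.

As noted in~\cite{BLL,BDLW}, the reduction to identically ordered (IDO) instances~\cite{BL} fails under subjective divisibility. The near-exact guarantees of~\cite{EG,FGlarge} rely on it. We replace it with three ideas.

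First, \emph{disagreement creates spare capacity}. We build a fractional solution whose spare capacity grows with the agents' use of divisible goods and with their disagreement about the goods. A single parameter $T$ measures both this capacity and the size of the difficult part of the instance. We can therefore afford errors of order $T^{3/4}$, however small $T$ is compared with $n$.

Second, \emph{agents who share a good must be selected together}. Independent sampling fails when few agents regard a good as divisible. We select these agents along short trajectories of a stationary Markov chain, in which each agent passes the remainder of a good to the next.

Third, \emph{a well-spread fractional solution can be rounded with constant loss} (Lemma~\ref{lem:round}). Half of the agents can absorb the rounding error of the other half by shifting demand among goods they value almost equally. This works except in a constant number of directions, and we keep the error in those directions at zero.

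\subsection{Related Work}

For indivisible goods, Aigner-Horev and Segal-Halevi~\cite{AS} guaranteed the share with $2n-2$ bundles, and Hosseini and Searns~\cite{HS} studied guarantees for a fraction of the agents. Ezra and Garbuz~\cite{EG} reduced the number of bundles to $n+O(\sqrt{n\log n})$, and Feige and Grinberg~\cite{FGred} reduced it to $n+O(\log^2n)$. These papers and~\cite{FGlarge} are the closest to ours in the type of guarantee. None of their theorems covers subjective divisibility, where their conclusions fail by Theorem~\ref{thm:lower}. For mixed goods, Bei, Liu, Lu and Wang~\cite{mixedMMS} obtained a ratio that improves with the value of a cake that everyone regards as divisible.

Several of our tools are standard. Describing a bundle by its numbers of large goods in rounded value classes is common in approximation schemes and is used in~\cite{FGlarge}. Rounding while preserving a few linear constraints is the argument behind the Shapley--Folkman lemma and the Beck--Fiala theorem~\cite{BF}, and is applied to fair shares in~\cite{EG}. Treating the few large eigenvalues of a graph separately is familiar from work on threshold rank~\cite{ABS}.

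\section{Preliminaries}

There are agents $a_1,\dots,a_n$ and a finite set $M$ of goods. Agent $a_i$ has a value $v_i(g)\ge0$ for each good $g$ and regards it as either divisible or indivisible. A fraction $x<1$ of $g$ is worth $x\,v_i(g)$ to her in the first case and $0$ in the second. A bundle consists of a fraction of each good, and values add over goods. Valuations are \emph{unary} if $v_i(g)=1$ for all $i$ and $g$. Define
\[
\MMS_i^d=\max_{(B_1,\dots,B_d)}\ \min_{j}v_i(B_j),\qquad \MMS_i=\MMS_i^n,
\]
where the maximum is over partitions of $M$ into $d$ bundles. An allocation is \emph{$\alpha$-MMS} if it gives every agent at least $\alpha\,\MMS_i$. Leftover goods can be given to anyone, so it suffices to construct partial allocations.

In Sections~\ref{sec:main} and~\ref{sec:most} we assume that $r=1/\eps$ is an integer with $r\ge20$, and we prove the results with $O(\eps)$ in place of $\eps$. Rescaling $\eps$ only changes $c$. We write $x\lesssim y$ if $x\le r^{O(1)}y$, and $x_+=\max\{x,0\}$. Products and comparisons of vectors are coordinatewise.

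Let $K=r^{c_0}$, where the absolute constant $c_0\in\mathbb N$ is chosen last. The factors hidden in $\lesssim$ never depend on $c_0$. Thus, for $T\ge K$, a quantity that is $\lesssim T^{-1/4}$ may be assumed smaller than a given quantity that is $\gtrsim1$.

We use two standard facts. The first follows from Bernstein's inequality.

\begin{fact}\label{fact:tail}
Let $S$ be a sum of independent variables in $[0,a]$ with $\E S\le1$, and let $0<\delta\le1$. Then $\Pr[|S-\E S|\ge\delta]\le2\exp(-\delta^2/(3a))$. In particular, this probability is $\lesssim a^3$ if $\delta\gtrsim1$.
\end{fact}

\begin{fact}[\cite{LST,BD}]\label{fact:lst}
A fractional allocation, valued linearly, can be converted in polynomial time into an allocation of whole goods in which each agent loses at most the largest value of a good of which she held a positive fraction.
\end{fact}

\section{Warm-Up: Exact Shares and Lower Bounds}

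We begin with two simple procedures. The first is a moving knife~\cite{DS}, and the second is the $\frac12$-approximation of~\cite{BLL}.

\begin{lemma}\label{lem:simple}
Suppose that each agent values each of her indivisible goods at no more than $1$.
\begin{enumerate}
\item[(a)] If $v_i(M)\ge2n-1$ for all $i$, then every agent can receive value at least $1$.
\item[(b)] If $v_i(M)\ge n$ for all $i$, then every agent can receive value at least $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lay the goods on a line. Repeatedly cut off the shortest prefix that some remaining agent values at $1$ or more, and give it to her. Any other agent loses at most $1$, plus at most one indivisible good that contains or ends at the cut. So when $j$ agents remain, each values the rest at $2j-1$ or more.

(b) While some remaining good is worth at least $\frac12$ to a remaining agent, allocate the shortest piece of it that satisfies someone. Afterwards, repeatedly add goods to a bag until someone values it at $\frac12$ or more, and give it to her. Each departure costs every other agent at most $1$.
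\end{proof}

The lower bounds in the next theorem extend the $\frac23$ example of~\cite{BLL}.

\begin{theorem}\label{thm:lower}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] Every instance has an allocation that gives every agent at least $\MMS_i^{2n-1}$.
\item[(b)] For $0\le k\le n-2$, there is a unary instance in which every allocation gives some agent at most $(1-\frac1{2k+3})\MMS_i^{n+k}$.
\item[(c)] For $1\le j<n/2$, there is a unary instance in which every allocation gives at least $j$ agents at most $(1-\frac1{2j+2})\MMS_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), ignore agents whose share is zero, scale the other shares to $1$, and cap the values of indivisible goods at $1$. Then apply Lemma~\ref{lem:simple}(a).

For (b) and (c), take $m>n$ goods $g_1,\dots,g_m$ of unit value, and let $a_i$ regard only $g_i$ as divisible. Suppose $m/2<d<m$. She can arrange her indivisible goods into $m-1-d$ pairs and $2d-m+1$ singletons, and spread $g_i$ over the singletons. Hence
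\[
\MMS_i^d\ge1+\frac1{2d-m+1}.
\]
In any allocation, each good gives positive value to at most one agent. So at most $m/2$ agents receive more than $1$. Take $m=2n-1$ and $d=n+k$ for (b), and $m=2n-2j$ and $d=n$ for (c).
\end{proof}

\section{Near-Exact Shares with Constantly Many Extra Bundles}\label{sec:main}

This section proves Theorem~\ref{thm:extra}, through a proposition that also yields Theorem~\ref{thm:most}. Phase~1 builds a fractional solution. Phase~2 allocates divisible and small goods, and Phase~3 allocates large indivisible goods.

\subsection{Phase 1: A Fractional Solution with Spare Capacity}

\paragraph{Step 1: Opening very valuable goods.}
Fix $d\ge n$, and for each agent fix a partition that attains $\MMS_i^d$. Whenever an agent leaves in this step, every other agent discards one bundle, so $d-n$ does not change. Agents whose share is zero leave at once. We scale the other shares to $1$ and cap the values of indivisible goods at $1$. Every bundle is still worth at least $1$.

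Suppose some remaining agent regards an unopened good $g$ as divisible and values it at $r$ or more. She takes an $\eps$ fraction of $g$ and leaves, and $g$ becomes \emph{open}. Every agent for whom $g$ is indivisible resets its value to $0$. If one of her bundles contains all of $g$, that is the bundle she discards. We repeat this as long as possible.

From now on we treat open goods as if they were entire. At the end we shrink all pieces of open goods by a factor $1-\eps$, which costs each agent at most that factor. We call the result the \emph{reduced instance} and reuse the letters $n$ and $d$ for it. Each agent has $d$ disjoint bundles worth at least $1$, and she values every unopened good below $r$.

\paragraph{Step 2: Measuring the spare capacity.}
A good is \emph{large} for $a_i$ if it is indivisible for her and $v_i(g)\ge\eps$. Her other goods of positive value are her \emph{sand}. From each of her bundles we \emph{keep} the large goods that it contains entirely, or $r$ of them if there are more than $r$. The \emph{deficit} of the bundle is $(1-v_i(\text{kept goods}))_+$. The bundle is \emph{rigid} if its deficit is at most $\eps$, and \emph{sandy} otherwise.

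Let $R_i$ be the set of goods kept from rigid bundles, so $|R_i|\le rd$. Let $h_i$ be the number of sandy bundles and $W_i$ the sum of their deficits, so $W_i\ge\eps h_i$. Her sand is worth at least $W_i$. We scale its values down so that it is worth exactly $W_i$. Put
\[
\alpha_g=\frac{|\{i:g\notin R_i\}|}{n},\qquad
Q=\sum_g\alpha_g(1-\alpha_g)=\frac1n\sum_i\sum_{g\in R_i}\alpha_g .
\]
The number $Q$ measures how much the agents disagree.

For use in Section~\ref{sec:most}, we allow some rigid bundles with at least two kept goods to be \emph{marked}. Let $\mu_i$ be the number of marked bundles of $a_i$, and let $\mu=\sum_i\mu_i/d$. With $\eta=\eps^2/4$, define
\begin{equation}\label{eq:T}
b_i=\frac1d\Big(\eta h_i+\eps\mu_i+\frac{\eps\eta}8\sum_{g\in R_i}\alpha_g\Big),
\qquad T=d-n+\sum_ib_i .
\end{equation}

\begin{proposition}\label{prop:core}
Consider a reduced instance with $n\le d\le2n$ and $T\ge K$. It has an allocation in which every agent receives at least $\frac12-2\eps$, and the number of agents who receive less than $1-6\eps$ is $\lesssim\mu+1$. If no bundle is marked, every agent receives at least $1-6\eps$.
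\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Shares do not increase with $d$, so it suffices to take $d=n+K$. Perform Step~1 and mark nothing. If at most $K$ agents remain, use Lemma~\ref{lem:simple}(a). Otherwise use Proposition~\ref{prop:core}.
\end{proof}

The rest of this section proves the proposition. Since $b_i\le1$ and $d\le2n$, \eqref{eq:T} gives
\begin{equation}\label{eq:small}
T\le d,\qquad \sum_i h_i/d\le T/\eta,\qquad Q\le64r^3T .
\end{equation}
We set
\[
\gamma=T^{-1/2},\qquad t=\eps^2T/64,\qquad \tau=\eps^4/4096 .
\]

\paragraph{Step 3: Plans.}
A \emph{plan} $\rho$ of an agent consists of a multiset of at most $r$ of her kept goods and an amount $s_\rho$ of sand, called its \emph{need}. Copies of a good will later be replaced by distinct goods of almost the same value. Agent $a_i$ has the following weighted plans.

\begin{center}
\begin{tabular}{llll}
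\toprule
One plan for each & Large goods & Need & Weight\\
\midrule
unmarked rigid bundle & its kept goods & $0$ & $1/d$\\
marked bundle & its kept goods except $g^-$ & $0$ & $1/d$\\
marked bundle & $r$ copies of $g^-$ & $0$ & $\eps/d$\\
good $g\in R_i$ & $r$ copies of $g$ & $0$ & $\eps\eta\alpha_g/(8d)$\\
sandy bundle of deficit $s$ & its kept goods & $(1-\eps)s$ & $(1-\eta)/d$\\
sandy bundle & none & $1$ & $2\eta/d$\\
\bottomrule
\end{tabular}
\end{center}

Here $g^-$ is a least valuable kept good of the marked bundle. Plans in the second row are \emph{half plans}, and their goods are worth at least $(1-\eps)/2$. In every other plan, the value of the multiset plus the need is at least $1-\eps$. Positive needs lie in $[\eps/2,1]$.

The weights of $a_i$ sum to $1+b_i$. Her plans with positive need have total weight at most $2h_i/d$, and the weighted sum of their needs is at most
\begin{equation}\label{eq:need}
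\big((1-\eps)W_i+2\eta h_i\big)/d\le(1-\eps/2)W_i/d\le(1-\eta)W_i/d .
\end{equation}
Let $x_{ig}/d$ be the total weight of her plans that contain the kept good $g$, counted with multiplicity. Then $x_{ig}=1+\eta\alpha_g/8$ for $g\in R_i$, and $x_{ig}=1-\eta$ for her other kept goods.

\paragraph{Step 4: Sources of sand.}
Call a good \emph{solid} if $\alpha_g+T/n<\gamma$, and call agent $a_i$ \emph{sparse} if $h_i<\gamma d$. A solid good lies in at least half of the sets $R_i$. Hence solid goods are unopened, there are at most $2rd$ of them, and $\sum_{g\text{ solid}}\alpha_g\le2Q$.

We partition each agent's sand into \emph{sources}. If she is not sparse, all of it forms her \emph{pool source}. If she is sparse, then:
\begin{itemize}
\item her sand that is not solid forms her \emph{pool source};
\item her solid sand goods of value below $\tau$ form her \emph{waste source};
\item the rest is split into $\lesssim1$ \emph{chain sources}, in each of which the least value is at least $1-\eps$ times the greatest.
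\end{itemize}
The last split is possible because these values lie in $[\tau,r]$.

Replace each plan with positive need by one copy for each nonempty source $D$, multiplying its weight by $v_i(D)/W_i$. We write $D_\rho$ for the source of $\rho$, and say that $\rho$ \emph{uses} an amount $s_\rho/v_i(D_\rho)$ of each good of $D_\rho$. By~\eqref{eq:need}, the agent's weighted use of each sand good is at most $(1-\eta)/d$. Her plans with source $D$ have total weight at most $2r\,v_i(D)/d$.

\paragraph{Step 5: Pruning.}
Partition the kept goods of $a_i$ into at most $r^2$ \emph{classes}, so that values within a class differ by at most $\eps^2$. Classes of different agents are regarded as different objects, and so are sources. For a class $P$ of $a_i$, let $S_P=\sum_{g\in P}x_{ig}$, and let $q_P$ be the probability vector with $q_P(g)=x_{ig}/S_P$ on $P$. We make three changes.
\begin{enumerate}
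\item Delete the plans whose source is a waste source, or a pool source of value below $t$.
\item Delete each class with $S_P<2t$, along with all plans that contain a good from it.
\item For each other class $P$, multiply by $1-t/S_P$ the weight of every plan that contains a good from it.
\end{enumerate}
Let $w_i$ be the remaining weight of $a_i$. Dividing by $w_i$ gives a probability distribution $(\pi_\rho)$ on her plans. Plans of probability zero are ignored.

If $\rho$ contains $z_{\rho P}$ goods of class $P$, counted with multiplicity, define its \emph{demand} for $P$ and its \emph{load vector} by
\[
y_{\rho P}=\frac{z_{\rho P}}{1-t/S_P},\qquad f_\rho=\sum_Py_{\rho P}\,q_P .
\]
Demands are inflated so that the final matching can tolerate errors. Let $\lambda=\sum_\rho\pi_\rho f_\rho$, summed over the plans of all agents, and let $u_g$ be the expected total use of $g$ as sand. Put
\[
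\zeta_g=\frac\eta{32}\Big(\alpha_g+\frac Tn\Big).
\]

\begin{lemma}\label{lem:frac}
The following hold.
\begin{enumerate}
\item[(i)] Every good satisfies $\lambda_g+u_g\le1-4\zeta_g$ and $u_g\le2\alpha_g$.
\item[(ii)] Every class satisfies $S_P\ge2t$, $q_P\le2/S_P$ and $\sum_\rho\pi_\rho y_{\rho P}\le2S_P/d$. Every plan satisfies $\|f_\rho\|_1\le2r$ and $\|f_\rho\|_2^2\lesssim1/T$.
\item[(iii)] Plans with positive need have total probability $\lesssim T$, and those of one sparse agent have total probability at most $4\gamma$. The plans of $a_i$ with source $D$ have total probability at most $4r\,v_i(D)/d$. Half plans have total probability at most $2\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_i$ be the weight that $a_i$ loses in Step~5, and let $m_i$ be the number of solid goods outside $R_i$. Her waste source costs at most $2r\tau m_i/d$, her pool source at most $2rt/d$, and each class at most $2t/d$. Thus $\ell_i\le(2r\tau m_i+4r^2t)/d$. Since $m_i\le2rd$ and $\sum_im_i\le2nQ$, \eqref{eq:small} gives
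\[
\ell_i\le\tfrac18,\qquad \sum_i\ell_i\le4r\tau Q+4r^2t\le T/8 .
\]
Therefore $w_i=1+b_i-\ell_i\in[\frac12,2]$ and $1/w_i\le1-b_i/2+2\ell_i$. Summing gives $\sum_i1/w_i\le d-T/4$.

The inflation of the demands for $P$ is cancelled by the factor $1-t/S_P$ in the weights. Hence $\sum_\rho\pi_\rho y_{\rho P}\le S_P/(dw_i)$ for every class $P$ of $a_i$. Her contribution to $\lambda_g+u_g$ is therefore at most $(1+\eta\alpha_g/8)/(dw_i)$ if $g\in R_i$, and at most $(1-\eta)/(dw_i)$ otherwise. So
\[
\lambda_g+u_g\le1-\frac T{4d}+\frac nd\Big(\frac{\eta\alpha_g}4-\frac{\eta\alpha_g}2\Big)\le1-4\zeta_g .
\]
At most $n\alpha_g$ agents use $g$ as sand, and each uses at most $2/d$. This proves (i). Parts (ii) and (iii) follow from $w_i\ge\frac12$, $x_{ig}\le2$, $y_{\rho P}\le2z_{\rho P}$, \eqref{eq:small} and the weight bounds in Steps~3 and~4.
\end{proof}

\subsection{Phase 2: Allocating the Sand}

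Call a plan \emph{rigid} if its need is zero. Otherwise call it a \emph{pool plan} or a \emph{chain plan}, according to its source. Write $u_g=u_g^{\rm div}+u_g^{\rm ind}+u_g^{\rm ch}$. The first two terms come from pool plans of agents who regard $g$ as divisible and as indivisible, respectively. The last comes from chain plans. The random choices of different agents, goods and trials below are mutually independent.

\paragraph{Step 6: Pools.}
Each agent makes one random draw. Its outcome is her pool plan $\rho$ with probability $\pi_\rho$. With the remaining probability she \emph{waits}.

There are two pools, named ${\rm div}$ and ${\rm ind}$. An unopened good enters pool $j$ with probability $\sigma_g^j=u_g^j+\zeta_g$, and enters neither with the remaining probability. By Lemma~\ref{lem:frac}(i),
\begin{equation}\label{eq:sigma}
\sigma_g:=\sigma_g^{\rm div}+\sigma_g^{\rm ind}\le\min\{1,\ 3(\alpha_g+T/n)\}.
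\end{equation}
An open good always enters pool ${\rm div}$, and we set $\sigma_g^{\rm div}=1$ for it.

Suppose $a_i$ draws $\rho$. For $g\in D_\rho$, let $j$ be the pool that matches her view of $g$. If $g$ is in that pool, she \emph{claims} the fraction
\[
\frac{(1-\eps)s_\rho}{v_i(D_\rho)\,\sigma_g^j}
\]
of it. If the claims on a good sum to more than $1$, they are all cancelled. The surviving claims in pool ${\rm div}$ are granted. Those in pool ${\rm ind}$ are rounded to whole goods by Fact~\ref{fact:lst}.

\begin{lemma}\label{lem:pool}
With probability at least $\frac34$, every agent who draws a pool plan $\rho$ receives sand worth at least $s_\rho-4\eps$.
\end{lemma}

\begin{proof}
If $a_i$ is sparse, then $v_i(D_\rho)\ge t$ and $\sigma_g^j\gtrsim\gamma$ on $D_\rho$. Otherwise $v_i(D_\rho)=W_i\ge\eps\gamma d$ and $\sigma_g^j\gtrsim T/n$. In both cases each claim is $\lesssim1/(\gamma T)=T^{-1/2}$.

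Condition on $a_i$ drawing $\rho$, and value her claims linearly. Their total value has mean $(1-\eps)s_\rho$. Open goods contribute a constant, and the other goods contribute independent terms that are each $\lesssim T^{-1/2}$. By Fact~\ref{fact:tail}, the total is below $s_\rho-2\eps$ with probability $\lesssim T^{-3/2}$.

Condition further on $g$ being in pool $j$. The other agents' claims on $g$ are independent, with total mean at most $(1-\eps)u_g^j/\sigma_g^j\le1-\eps$. Her own claim is at most $\eps/2$, so it is cancelled with probability $\lesssim T^{-3/2}$. By Markov's inequality, her cancelled claims are worth more than $\eps$ in total with probability $\lesssim T^{-3/2}$.

Rounding costs her at most $\eps$, since each of her indivisible sand goods is worth less than $\eps$. By Lemma~\ref{lem:frac}(iii), the expected number of agents for whom the conclusion fails is $\lesssim T^{-1/2}$.
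\end{proof}

\paragraph{Step 7: Chains.}
Think of each solid good as $J=4r^2$ equal slices. For a chain plan $\rho$ of $a_i$, let $\bar v=v_i(D_\rho)/|D_\rho|$ and $c_\rho=\lfloor Js_\rho/\bar v\rfloor$. Then $1\le c_\rho\lesssim1$. Any $c_\rho$ slices of goods in $D_\rho$, valued linearly, are worth at least
\begin{equation}\label{eq:slices}
(1-\eps)(s_\rho-\bar v/J)\ge s_\rho-2\eps .
\end{equation}

A \emph{state} is a tuple $(\rho,j,g,l)$, where $\rho$ is a chain plan, $1\le j\le c_\rho$, $g\in D_\rho$ and $1\le l\le J$. It means that the $j$-th slice for $\rho$ is the $l$-th slice of $g$. Give this state the \emph{mass} $\pi_\rho/(J|D_\rho|)$. The states with given $(\rho,j)$ have total mass $\pi_\rho$. Those with given $(g,l)$ have total mass
\[
\sum_{\rho:\,g\in D_\rho}\frac{\pi_\rho c_\rho}{J|D_\rho|}\le u_g^{\rm ch},
\]
where sums in this step range over chain plans. The total mass is $\Theta=\sum_\rho\pi_\rho c_\rho\lesssim T$. If $\Theta=0$, we skip this step.

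A transition consists of two consecutive moves.
\begin{enumerate}
\item If $j<c_\rho$, increase $j$ by one. Otherwise select a chain plan $\rho'$ with $g\in D_{\rho'}$, with probability proportional to $\pi_{\rho'}/|D_{\rho'}|$, and replace $(\rho,j)$ by $(\rho',1)$.
\item If $l<J$, increase $l$ by one. Otherwise select $g'$ uniformly from the source of the current plan, and replace $(g,l)$ by $(g',1)$.
\end{enumerate}
Each move preserves the masses. For the first move, fix $(g,l)$. The mass does not depend on $j$, and the mass that leaves the last positions of the plans is redistributed to their first positions in the same proportions. The same argument, with $(\rho,j)$ fixed, applies to the second move.

Let $\kappa=\lceil T^{1/4}\rceil$. A \emph{chain} is a trajectory of $\kappa$ states whose first state is chosen in proportion to mass. We perform $\lceil\Theta/\kappa\rceil\lesssim T^{3/4}$ \emph{trials}. Each produces a chain with probability $\Theta/(\kappa\lceil\Theta/\kappa\rceil)$, and nothing otherwise. By stationarity, the expected total number of visits to any state equals its mass.

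The selections of plans divide a chain into \emph{plan runs}, and the selections of goods divide it into \emph{good runs}. A run of $\rho$ is \emph{complete} if it has $c_\rho$ states. Only the first and last plan runs of a chain can be incomplete. A chain is \emph{spoiled} if either of the following happens:
\begin{itemize}
\item one of its goods is in a pool, or one of its agents drew a pool plan;
\item one of its goods has two good runs, or one of its agents has two plan runs, counting the runs of all chains.
\end{itemize}
For each complete run of an unspoiled chain, we \emph{serve} the owner of the plan by giving her the slices of that run. No slice is allocated twice. She receives every good of her run entirely, except possibly the first and the last. If either of these is indivisible for her, it is worth less than $\eps$. By~\eqref{eq:slices}, she receives sand worth at least $s_\rho-4\eps$.

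\begin{lemma}\label{lem:chain}
The expected number of spoiled chains is $\lesssim\sqrt T$.
\end{lemma}

\begin{proof}
Chains contain only solid goods and sparse agents. By~\eqref{eq:sigma} and Lemma~\ref{lem:frac}, such a good enters a pool with probability $\lesssim\gamma$, and such an agent draws a pool plan with probability $\lesssim\gamma$. The expected number of visits to either is also $\lesssim\gamma$. By independence, the expected number of chains spoiled by Step~6 or by another chain is $\lesssim\gamma\Theta\lesssim\sqrt T$.

It remains to count repetitions within a chain. By Lemma~\ref{lem:frac}(iii), the plans with a given chain source $D$ have total probability $\lesssim|D|/n$. So the expected number of selections of a good from $D$ is $\lesssim|D|/n$. Given the past, each of them repeats a good of its chain with probability at most $\kappa/|D|$. There are $\lesssim n$ sources, so the expected number of such repetitions is $\lesssim\kappa$.

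For a solid good $g$, let $\nu_g=\sum_{\rho:\,g\in D_\rho}\pi_\rho/|D_\rho|$. The expected number of selections of a plan at $g$ is $\lesssim\nu_g$. One agent contributes $\lesssim1/n$ to $\nu_g$. So each such selection repeats an agent of its chain with probability $\lesssim\kappa/(n\nu_g)$. There are $\lesssim n$ solid goods, so the expected number of these repetitions is also $\lesssim\kappa$.
\end{proof}

\paragraph{Step 8: Restoring the fractional solution.}
An agent who drew a pool plan or was served by a chain is \emph{committed} to that plan. Let $\pi^*$ give this plan probability $1$. For every other agent, let $\pi^*$ be $\pi$ conditioned on her rigid plans. This is well defined, because the probability of waiting is at most twice the total probability of her rigid plans. Indeed, the two are equal unless she is sparse, in which case the latter is at least $1-4\gamma\ge\frac12$.

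A good is \emph{free} if it is in no pool and in no chain. We now move all demand for large goods onto free goods.

A \emph{system} $(\pi,q)$ consists of a distribution over plans for each agent and a probability vector $q_P$ on the goods for each class that these plans use. Write $y_P=\sum_\rho\pi_\rho y_{\rho P}$. The \emph{load}, \emph{overflow} and \emph{concentration} of the system are
\[
\lambda=\sum_Py_Pq_P,\qquad \Omega=\sum_g(\lambda_g-1)_+,\qquad H=\sum_Py_P\|q_P\|_2^2 .
\]

\begin{lemma}\label{lem:restore}
With probability at least $\frac34$, there is a system $(\pi',q')$ with the following properties. It satisfies $\pi'\le2\pi^*$. Each $q'_P$ is supported on free goods and satisfies $q'_P\lesssim q_P$. The overflow is $\lesssim T^{3/4}$, the concentration is $\lesssim1$, and half plans have total probability $\lesssim\mu$.
\end{lemma}

\begin{proof}
Kept goods are unopened, so we consider only unopened goods. Let $Z_g$ indicate that $g$ is in no pool, let $X_g$ be its number of good runs, and let $Y_g$ indicate that it is free. A good run starts with $l=1$ or at the start of a chain. Hence
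\[
\xi_g:=\E X_g\le(1+J/\kappa)u_g^{\rm ch}\le u_g^{\rm ch}+\zeta_g,
\]
where we used $u_g^{\rm ch}\le2\alpha_g$. Put $\beta_g=1-\sigma_g-\xi_g\ge1-u_g-3\zeta_g$. By Lemma~\ref{lem:frac}(i), $\beta_g$ is at least $\lambda_g+\zeta_g$ and at least $1-3(\alpha_g+T/n)$. Comparing $\alpha_g+T/n$ with $\frac16$ gives
\[
\beta_g\ge\lambda_g,\qquad \beta_g\ge\beta_0:=\eta/192 .
\]

\emph{Conditioning on one random choice.}
Call the agents' draws and the trials \emph{seeds}. They are independent of each other and of $Z$. For a pool plan, $\pi_\rho^*$ is the indicator that it was drawn. For a chain plan, $\pi_\rho^*$ is at most the number of visits to $\rho$ divided by $c_\rho$. For a rigid plan, it is at most the indicator that its owner waits, times the probability of $\rho$ conditioned on her rigid plans. In each case $\pi_\rho^*$ is bounded by a sum of nonnegative functions of single seeds, with total mean at most $2\pi_\rho$.

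Let $y_P^*=\sum_\rho\pi_\rho^*y_{\rho P}$. Suppose a random variable $F\ge0$ has mean at most $\varphi$ conditioned on any outcome of any one seed. Then Lemma~\ref{lem:frac}(ii) gives
\begin{equation}\label{eq:seed}
\E[y_P^*F]\le4S_P\,\varphi/d .
\end{equation}

\emph{The change in load.}
Let $\bar f_i$ be the mean load vector of $a_i$ conditioned on her rigid plans, or $0$ if she has none. Let $i(\rho)$ be the index of the owner of $\rho$, and define
\[
\hat\lambda=\sum_i\bar f_i+\sum_{\text{drawn }\rho}(f_\rho-\bar f_{i(\rho)})
+\sum_{\text{visits }(\rho,j,g,l)}\frac{f_\rho-\bar f_{i(\rho)}}{c_\rho}.
\]
Then $\E\hat\lambda=\lambda$. The true load $\lambda^*=\sum_\rho\pi_\rho^*f_\rho$ is the same expression with the last sum restricted to complete runs of unspoiled chains. Each chain has $\lesssim1$ states in incomplete runs, so Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:true}
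\E\|\lambda^*-\hat\lambda\|_1\lesssim T^{3/4}+\kappa\sqrt T\lesssim T^{3/4}.
\end{equation}

Let $e=\hat\lambda-\lambda$. A drawn plan contributes to $\hat\lambda$ a vector with $\ell_1$-norm $\lesssim1$ and squared $\ell_2$-norm $\lesssim1/T$, and $\lesssim T$ plans are drawn in expectation. Each of the $\lesssim T/\kappa$ trials contributes a vector with $\ell_1$-norm $\lesssim\kappa$ and squared $\ell_2$-norm $\lesssim\kappa^2/T$. A trial also contributes at most $\kappa$ to $\|X\|_1$. Variances add over seeds. Fixing one seed replaces its centered contribution by a constant vector of $\ell_1$-norm $\lesssim\kappa$. Thus, for every fixed vector $a$ with $\|a\|_\infty\le1$, and conditioned on any one seed,
\begin{equation}\label{eq:moments}
\E\|e\|_2^2\lesssim\sqrt T,\qquad
\E\ip ae^2\lesssim T^{5/4},\qquad
\E\ip a{X-\xi}^2\lesssim T^{5/4}.
\end{equation}

\emph{Reweighting the goods.}
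Let $o_g=e_g/\beta_g$, let $\chi_g$ be $1-o_g$ truncated to $[0,2]$, and put $\theta_g=Y_g\chi_g/\beta_g$. Then $0\le\theta_g\lesssim1$. Since $\hat\lambda_g\le\beta_g(1+o_g)$,
\begin{equation}\label{eq:fit}
\theta_g\hat\lambda_g\le1 .
\end{equation}
Let $V_g=\min\{X_g,1\}$. We have $Y_g\ge Z_g-V_g$ and $1-o_g-o_g^2\le\chi_g\le1+|o_g|$. Therefore
\[
\beta_g(1-\theta_g)\le(1-\sigma_g-Z_g)+(X_g-\xi_g)+Z_go_g+o_g^2+V_g|o_g| .
\]
Multiply by $q_P(g)/\beta_g\lesssim1/S_P$ and sum over $g\in P$. We bound the expected absolute value of each of the five sums, conditioned on any one seed.

The first has independent centered terms, so it contributes $\lesssim\sqrt{\sigma(P)}/S_P$, where $\sigma(P)=\sum_{g\in P}\sigma_g$. By~\eqref{eq:moments}, each of the other four contributes $\lesssim T^{3/4}/S_P$. For the third sum, first condition on $Z$. For the fifth, use Cauchy--Schwarz and $\|V\|_2^2\lesssim T$. So $F_P=(1-\ip{q_P}\theta)_+$ has conditional mean $\lesssim(\sqrt{\sigma(P)}+T^{3/4})/S_P$.

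Agent $a_i$ keeps at most $rh_i$ goods outside $R_i$. By~\eqref{eq:small} and~\eqref{eq:sigma},
\[
\sum_P\sigma(P)\le\sum_i\Big(rh_i+3\sum_{g\in R_i}(\alpha_g+T/n)\Big)\lesssim nT .
\]
There are $\lesssim n$ classes. Hence~\eqref{eq:seed} and Cauchy--Schwarz give
\begin{equation}\label{eq:deficit}
\E\sum_Py_P^*F_P\lesssim T^{3/4}.
\end{equation}

\emph{Classes with few free goods.}
Call $P$ \emph{depleted} if $\ip{q_P}Y<\beta_0/2$. We have $\ip{q_P}Y\ge\ip{q_P}Z-\ip{q_P}X$, and the right side has mean at least $\beta_0$. Each of its two inner products has mean at most $1$ and is a sum of independent terms in $[0,2\kappa/S_P]$. One seed contributes at most $2\kappa/S_P\le\beta_0/8$. By Fact~\ref{fact:tail}, conditioned on any one seed, $P$ is depleted with probability $\lesssim(\kappa/S_P)^3$. Applying~\eqref{eq:seed} to the indicator of this event, and then to $F=1$, gives
\begin{equation}\label{eq:depleted}
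\E\sum_{P\text{ depleted}}y_P^*\lesssim T^{-5/4},\qquad \E\sum_Py_P^*/S_P\lesssim1 .
\end{equation}

\emph{The new system.}
Half plans have expected total $\pi^*$-probability at most $4\mu$. By Markov's inequality, with probability at least $\frac34$, this total and the four quantities in~\eqref{eq:true}, \eqref{eq:deficit} and~\eqref{eq:depleted} are each at most $20$ times their means. Fix such an outcome.

Nonzero demands are at least $1$. So the plans that use a depleted class have total $\pi^*$-probability at most $\frac12$, summed over all agents. Obtain $\pi'$ by conditioning each agent on her other plans. Then $\pi'\le2\pi^*$ and $\sum_\rho(\pi'_\rho-\pi^*_\rho)_+\le\frac12$. For each class that is not depleted, let
\[
q'_P=\frac{\theta q_P}{\max\{1,\ip{q_P}\theta\}}+F_P\,\frac{Yq_P}{\ip{q_P}Y}.
\]
This is a probability vector on free goods, and $q'_P\lesssim q_P$. The new load is at most $\theta\lambda^*$ plus a vector of $\ell_1$-norm at most $\sum_Py_P^*F_P+r$. By~\eqref{eq:true}, \eqref{eq:fit} and~\eqref{eq:deficit}, the overflow is $\lesssim T^{3/4}$. The concentration is $\lesssim\sum_Py_P^*/S_P\lesssim1$.
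\end{proof}

\subsection{Phase 3: Allocating the Large Goods}

Almost all of the agents may still be undecided among their rigid plans. Independent choices could create overflow of order $\sqrt n$, which may far exceed $T$. The next lemma avoids any dependence on $n$. It holds for every system with nonnegative demands in which each class belongs to one agent.

\begin{lemma}\label{lem:round}
Let $B\ge2$. Consider a system with concentration at most $B$, in which $\sum_Py_{\rho P}\le B$ for every plan and some plans are designated as half plans. One can choose a plan of positive probability for each agent, and probability vectors $q'_P\le2q_P$, with the following properties. The overflow increases by at most $B^{O(1)}$. The number of chosen half plans exceeds their original total probability by at most $B^{O(1)}$.
\end{lemma}

\begin{proof}
In this proof $\lesssim$ hides a factor $B^{O(1)}$.

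We may assume that all loads are below $2$. Otherwise, split each good with $\lambda_g\ge2$ into $\lfloor\lambda_g\rfloor$ copies and divide each $q_P(g)$ equally among them. This does not increase $H$, and it lowers the overflow by the number of added copies. Merging the copies at the end raises the overflow by at most that number.

By Cauchy--Schwarz, $\sum_\rho\pi_\rho\|f_\rho\|_2^2\le BH$. Split the agents uniformly at random into groups $N_1$ and $N_2$, with loads $\lambda^{(1)}$ and $\lambda^{(2)}$. The mean of $\|\lambda^{(1)}-\lambda^{(2)}\|_2^2$ is the sum of the squared norms of the agents' mean load vectors, which is at most $BH$. So we can fix a split with
\begin{equation}\label{eq:balanced}
H\lesssim1,\qquad\|\lambda\|_\infty\lesssim1,\qquad\|\lambda^{(1)}-\lambda^{(2)}\|_2\lesssim1 .
\end{equation}

\begin{claim}\label{claim:half}
Suppose~\eqref{eq:balanced} holds. One can remove $\lesssim1$ agents of $N_1$, choose a plan of positive probability for each other agent of $N_1$, and replace the vectors of $N_2$ by probability vectors $q'_P\le2q_P$, so that the overflow increases by $\lesssim1$, the total probability of half plans does not increase, and~\eqref{eq:balanced} still holds.
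\end{claim}

Apply the claim, and then apply it again with the groups exchanged. Each vector is replaced at most once. Finally, give each removed agent any plan of positive probability. Each of these $\lesssim1$ agents adds at most $B$ to the overflow and at most one half plan. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:half}]
\emph{The errors that $N_2$ can absorb.}
Let $A=\sum_Py_P\,q_Pq_P^{\mathsf T}$, summed over the classes of $N_2$. This matrix is positive semidefinite and has nonnegative entries. Its row sums are $\lambda_g^{(2)}$ and its trace is at most $H$. So at most $8H$ of its eigenvalues exceed $\frac18$. Hence there is a subspace $E_0$ of codimension at most $8H$ on which $\phi^{\mathsf T}A\phi\le\|\phi\|_2^2/8$.

Let $\omega_g=\max\{\lambda_g^{(2)},\frac14\}$ and $L=\operatorname{diag}(\omega)-A$. For $\phi\in E_0$ we have $\phi^{\mathsf T}L\phi\ge\|\phi\|_2^2/8$, and so $\|L\phi\|_2\ge\|\phi\|_2/8$. In particular, $E=LE_0$ also has codimension at most $8H$.

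\emph{Rounding $N_1$.}
We change the distributions of $N_1$ step by step. Let $e$ denote the total change in their load so far. Let $p=\lfloor8H\rfloor+3$, and consider
\[
\Phi=\|e\|_2^2+p\sum_{a_i\in N_1}\Big(\sum_{\rho\text{ of }a_i}\pi_\rho\|f_\rho\|_2^2-\Big\|\sum_{\rho\text{ of }a_i}\pi_\rho f_\rho\Big\|_2^2\Big).
\]
Each bracket is a variance and hence nonnegative. Initially $\Phi\le pBH$.

Suppose that $p$ agents of $N_1$ each have two plans $\rho_i,\rho_i'$ of positive probability. Let $\delta_i=f_{\rho_i}-f_{\rho'_i}$, and consider shifting probability $x_i$ from $\rho_i'$ to $\rho_i$. We require that $\sum_ix_i\delta_i\in E$, and that $H$ and the total probability of half plans do not change. These are fewer than $p$ homogeneous linear equations, so they have a nonzero solution $x$. Along the line in direction $x$, the function $\Phi$ is quadratic with leading coefficient
\[
\Big\|\sum_ix_i\delta_i\Big\|_2^2-p\sum_ix_i^2\|\delta_i\|_2^2\le0 .
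\]
So $\Phi$ is concave on the bounded segment where all probabilities are nonnegative. Move to an endpoint at which $\Phi$ is no larger. At least one more probability becomes zero.

When this process stops, fewer than $p$ agents of $N_1$ are undecided, $e\in E$, and $\|e\|_2^2\le pBH$.

\emph{Absorbing the error.}
Write $e=L\phi$ with $\phi\in E_0$, so that $\|\phi\|_2\lesssim1$. Let $\psi$ be $\phi$ truncated coordinatewise to $[-\frac12,\frac12]$. For each class of $N_2$, put
\[
q'_P(g)=q_P(g)\big(1-\psi_g+\ip{q_P}\psi\big).
\]
This is a probability vector, and $q'_P\le2q_P$. The load of $N_2$ changes by $A\psi-\lambda^{(2)}\psi$. The total load becomes
\[
\lambda+(\omega-\lambda^{(2)})\psi+L(\phi-\psi).
\]

The second term is at most $\frac18$ in each coordinate, and it vanishes unless $\lambda_g^{(2)}<\frac14$. Adding it to $\lambda$ increases the overflow at $g$ only if also $\lambda_g>\frac78$. In that case $\lambda_g^{(1)}-\lambda_g^{(2)}>\frac38$, and by~\eqref{eq:balanced} there are $\lesssim1$ such goods.

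For the third term, note that $|\phi_g-\psi_g|\le\phi_g^2$, and that column $g$ of $L$ has $\ell_1$-norm at most $2\omega_g\lesssim1$. So $\|L(\phi-\psi)\|_1\lesssim1$. Altogether the overflow increases by $\lesssim1$.

Finally, remove the undecided agents of $N_1$, which only lowers the load. Each group's load has moved by $\lesssim1$ in $\ell_2$-norm, and the concentration has at most quadrupled. So~\eqref{eq:balanced} still holds.
\end{proof}

\paragraph{Step 9: Matching.}
We finish by replacing the goods of the chosen plans with distinct free goods from the same classes.

\begin{proof}[Proof of Proposition~\ref{prop:core}]
With probability at least $\frac12$, the conclusions of Lemmas~\ref{lem:pool} and~\ref{lem:restore} both hold. Apply Lemma~\ref{lem:round} to $(\pi',q')$, with $B\lesssim1$. Every agent now has one plan. It is the plan she is committed to if there is one, and a rigid plan otherwise. The number of half plans is $\lesssim\mu+1$, and it is zero if nothing is marked. We also have probability vectors $q''_P\le Cq_P$ on free goods, with $C\lesssim1$, and overflow $\Omega\lesssim T^{3/4}$.

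Let $t'=\lfloor t/(2C)\rfloor$. Since $t\gtrsim T$ and $T\ge K$, we have $t'\ge\Omega$. By Lemma~\ref{lem:frac}(ii), any $t'$ goods have total $q''_P$-probability at most $t/S_P\le\frac12$.

Let $z_P$ be the number of goods of class $P$ in its owner's plan. We want to assign $z_P$ goods from the support of $q''_P$ to each class $P$, using no good twice. To check Hall's condition, take a nonempty family $\mathcal P$ of classes with $z_P>0$, and let $U$ be the union of their supports. Then $|U|>t'$. Obtain $U'$ by deleting any $t'$ goods from $U$. Each $P\in\mathcal P$ has $q''_P(U')\ge1-t/S_P$, and hence
\[
\sum_{P\in\mathcal P}z_P\le\sum_{P\in\mathcal P}\frac{z_P}{1-t/S_P}\,q''_P(U')\le|U'|+\Omega\le|U| .
\]
So the assignment exists. It uses only free goods, and is therefore disjoint from the sand allocated in Phase~2.

Replacing at most $r$ goods by goods of the same classes costs an agent at most $r\eps^2=\eps$. A committed agent's sand falls short of her need by at most $4\eps$. So an agent with a half plan receives at least $\frac12-2\eps$, and every other agent receives at least $1-6\eps$.
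\end{proof}

\section{Near-Exact MMS for All but Constantly Many Agents}\label{sec:most}

With $d=n$ there are no extra bundles to supply spare capacity. We show that either a few half plans supply it, or almost every agent can be satisfied by a single good.

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Perform Steps~1 and~2 with $d=n$, and assume that some agents remain. Let $j_i$ be the number of bundles of $a_i$ that are sandy or have at least two kept goods. Each of her other $n-j_i$ bundles contains a single good worth at least $1-\eps$. Put $K_1=2K/\eta$.

\medskip\noindent\textbf{Case 1:} $\sum_ij_i\ge K_1n$.
If $\sum_ih_i\ge Kn/\eta$, then $T\ge K$ without any marks. Otherwise, at least $Kn/\eta\ge rKn$ rigid bundles have two or more kept goods. Mark exactly $rKn$ of them, so that again $T\ge K$. In both cases $\mu\le rK$, and Proposition~\ref{prop:core} gives the required allocation.

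\medskip\noindent\textbf{Case 2:} $\sum_ij_i<K_1n$.
Order the agents by decreasing $j_i$. Let each in turn take a remaining good worth at least $1-\eps$ to her, if there is one. The agent in position $p$ initially has at least $n-K_1n/p$ such goods. She succeeds if $p(n-p)\ge K_1n$, which holds for $2K_1\le p\le n-2K_1$. So at most $4K_1$ agents are unserved.

Suppose an unserved agent regards an allocated piece as divisible and values it above $1-\eps$. She takes over a part of it worth exactly $1-\eps$, the remainder is released, and the former holder becomes unserved. Pieces only shrink, so each agent takes over each piece at most once. The process thus ends within $n^2$ exchanges, and the number $n'$ of unserved agents does not change.

Now each of the $n-n'$ allocated pieces costs an unserved agent at most $1$, whether or not she regards it as divisible. So she values what is left at $n'$ or more. By Lemma~\ref{lem:simple}(b), every unserved agent can receive at least $\frac12$.
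\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sand}]
Suppose that each agent values her divisible goods at $rK\cdot\MMS_i$ or more. From every bundle of her MMS partition, remove an $\eps$ fraction of each divisible piece. The bundles remain worth at least $(1-\eps)\MMS_i$. The removed material can be divided into $K$ further bundles, each worth at least $\MMS_i$. Hence $\MMS_i^{n+K}\ge(1-\eps)\MMS_i$, and Theorem~\ref{thm:extra} applies.
\end{proof}

\paragraph{Running time.}
Fix $\eps$. In Step~1 we may use partitions that attain $1-\eps$ of each share, and these can be computed in polynomial time~\cite[Lemma~4]{mixedMMS}; see also~\cite{BLL}. The numbers of plans and states are polynomial. The subspace $E_0$ can be found in rational arithmetic, by diagonalizing the quadratic form $\|\phi\|_2^2/8-\phi^{\mathsf T}A\phi$ with symmetric Gaussian elimination. Each rounding step solves a linear system and eliminates a plan. The random experiment succeeds with probability at least $\frac12$, and its success can be checked. So all our allocations can be found in expected polynomial time.

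\section{Conclusion}

Subjective divisibility can force some agent down to $\frac23$ of her maximin share, however many agents there are. We have shown that the number of agents who must lose more than an $\eps$ fraction is $(1/\eps)^{\Theta(1)}$ in the worst case, independently of the size of the instance. A comparable number of extra bundles removes all exceptions.

Two quantitative questions remain. The exponent $c$ in our proof is large, and it would be interesting to know whether the lower bound $\Omega(1/\eps)$ is tight. It is also natural to ask whether the floor $\frac12-\eps$ in Theorem~\ref{thm:most} can be raised to the optimal worst-case ratio while the number of exceptions stays bounded.

\end{document}
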